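\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\ve}{\varepsilon}
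\allowdisplaybreaks

\begin{document}
\title{Rectangular $W$-superalgebras as Truncations of Affine Super Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the kernel of Ueda's homomorphism from the affine super Yangian to the universal enveloping algebra of $\W^k(\gl(ml|nl),(l^{(m|n)}))$ whenever $\alpha=k+(l-1)(m-n)\neq0$. On the Yangian itself, the homomorphism is injective once the level is fixed. On the completed Yangian, one further element generates the kernel as a closed ideal. We also construct the homomorphism for all $m+n\geq3$ and all parity sequences, and prove that its image is dense if and only if $\alpha\neq0$.
\end{abstract}

\section{Introduction}
Finite $W$-algebras of type $A$ can be presented in terms of Yangians. The rectangular ones are quotients of the Yangian (Ragoucy--Sorba \cite{RS}). The kernel is generated by the RTT generators $t^{(r)}_{i,j}$ with $r>l$, and this remains true for superalgebras (Briot--Ragoucy \cite{BR}). Brundan and Kleshchev \cite{BK} treated all nilpotent elements of $\gl(n)$.

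In the affine setting, Schiffmann and Vasserot \cite{SV} mapped the Yangian of $\widehat{\gl}(1)$, with generic parameters and fixed rank, injectively and with dense image into the universal enveloping algebra of a principal $W$-algebra. Ueda \cite{U2} constructed a homomorphism $\Phi$ from the affine super Yangian to $\UU(\W^k(\gl(ml|nl),(l^{(m|n)})))$ for the standard parity sequence, when $m,n\geq2$, $m\neq n$ or $m\geq3$, $n=0$. He proved that the image is dense if
\[
\alpha=k+(l-1)(m-n)
\]
is nonzero. Kodera and Ueda \cite{KU} recovered $\Phi$ from the coproduct and the evaluation map. Ueda \cite{U3} noted that these two maps also exist for $m=n\geq3$, and gave homomorphisms to non-rectangular $W$-superalgebras. For $n=0$, Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ} embedded the affine Yangian into the mode algebra of the limit $l\to\infty$, and identified the two after completion and localization (see also \cite{CKL}). The problem of finding the kernel of $\Phi$ for fixed $l$ is raised in \cite{U4}, already for the evaluation map $l=1$.

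We solve this problem for every $\alpha\neq0$. Let $Y_\alpha$ be the affine super Yangian, $\cc$ the central element of $\widehat{\fsl}(m|n)$, and $\widehat Y_\alpha$ the degreewise completion of $Y_\alpha$. We keep $\alpha$ fixed and write $\W_l=\W^k(\gl(ml|nl),(l^{(m|n)}))$. Let $W^{(r)}(X)[q]$, for $X\in\gl(m|n)$ and $q\in\Z$, be the modes of the standard generators of $\W_l$, where $W^{(r)}=0$ for $r>l$. We call $(m,n)$ \emph{exceptional} if it is $(2,1)$, $(1,2)$ or $(2,2)$.

\begin{Theorem}\label{main}
Let $m+n\geq3$, $l\geq1$ and $\alpha\in\C$, and take any parity sequence.
\begin{enumerate}
\item[\textup{(1)}] There is a homomorphism $\Phi_l\colon Y_\alpha\to\UU(\W_l)$ with $\Phi_l(\cc)=l\alpha$, given by \eqref{Phi}. Its image is dense if and only if $\alpha\neq0$.
\end{enumerate}
Suppose in addition that $(m,n)$ is not exceptional.
\begin{enumerate}
\item[\textup{(2)}] The kernel of $\Phi_l$ is generated by $\cc-l\alpha$ if and only if $\alpha\neq0$.
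\item[\textup{(3)}] Let $\alpha\neq0$. There are unique elements $w^{(r)}(X)[q]\in\widehat Y_\alpha$ which are mapped to $W^{(r)}(X)[q]$ for all $l$ simultaneously. For each $l$, the map $\Phi_l$ induces an isomorphism of topological superalgebras
\[
\widehat Y_\alpha\Big/\overline{\big(\cc-l\alpha,\ w^{(l+1)}(E_{1,2})[0]\big)}\ \cong\ \UU(\W_l).
\]
\end{enumerate}
\end{Theorem}

Part (3) is the affine counterpart of the presentations in \cite{RS,BR}. By (2), the truncation relation exists only in the completion. The critical level is included whenever $m\neq n$. As a by-product, we obtain the PBW theorem for all $\alpha$, all parity sequences and all non-exceptional $(m,n)$ (Corollary~\ref{PBW}). For $n=0$, see \cite{Gu,GRW}. In the super case, Volkov and Stukopin \cite{VS} proved it for $m,n\geq2$, $m\neq n$, the standard parity sequence and $\alpha=-(m-n)/2$.

No pair considered in \cite{U2} is exceptional. For the exceptional pairs, $\widehat{\fsl}(m|n)$ itself requires further Serre relations \cite{Ya}. There we prove (2) and (3) for $\alpha\neq0$ after replacing $Y_\alpha$ by a quotient independent of $l$ (Proposition~\ref{exc}). We do not determine the kernel at $\alpha=0$, and we do not treat $m+n\leq2$ or non-rectangular nilpotent elements.

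Section 2 defines $Y_\alpha$ and gives a criterion for constructing homomorphisms from it. Section 3 collects what we need about $\W_l$, and Section 4 constructs $\Phi_l$. In Section 5, we add a commuting field to each factor of the Miura transformation and compute leading terms in these fields. The Yangian then produces power sums, and $\W_l$ produces elementary symmetric functions. Section 6 deduces Theorem~\ref{main} by comparing them. The appendix identifies the classical limit of the defining relations.

\section{Affine Super Yangians}
Let $N=m+n\geq3$. The symbol $\equiv$ means congruence modulo $N$, and $\delta(P)$ is $1$ if $P$ holds and $0$ otherwise. A parity sequence is an $N$-periodic map $p\colon\Z\to\Z/2\Z$ which vanishes $m$ times in each period. We put
\[
\sigma_a=(-1)^{p(a)},\qquad p_{ab}=p(a)+p(b),\qquad\{x,y\}=xy+(-1)^{p(x)p(y)}yx,
\]
and call $i$ even or odd according to $p_{i,i+1}$. Let $a_{ii}=\sigma_i+\sigma_{i+1}$, $a_{i,i+1}=a_{i+1,i}=-\sigma_{i+1}$, and $a_{ij}=0$ for $2\leq|i-j|\leq N-2$.

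\begin{Definition}
Let $\ve=\alpha+(m-n)/2$. The superalgebra $Y_\alpha$ has generators $x^\pm_{i,r}$ of parity $p_{i,i+1}$ and even generators $h_{i,r}$ $(i\in\Z,\ r\geq0)$. The relations are
\begin{equation}\label{Y0}
y_{i+N,r}=\sum_{s=0}^r\binom rs(-\ve)^{r-s}y_{i,s}\qquad(y=x^+,x^-,h)
\end{equation}
and, for $|i-j|\leq N-2$,
\begin{gather}
[h_{i,r},h_{j,s}]=0,\quad[x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\quad[h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},\label{Y1}\\
[h_{i,r+1},x^\pm_{j,s}]-[h_{i,r},x^\pm_{j,s+1}]=\pm\tfrac{a_{ij}}2\{h_{i,r},x^\pm_{j,s}\},\label{Y2}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm\tfrac{a_{ij}}2\{x^\pm_{i,r},x^\pm_{j,s}\},\label{Y3}\\
[x^\pm_{i,r},x^\pm_{j,s}]=0\quad(a_{ij}=0),\label{Y4}\\
[x^\pm_{i,r},[x^\pm_{i,r'},x^\pm_{j,s}]]+[x^\pm_{i,r'},[x^\pm_{i,r},x^\pm_{j,s}]]=0\quad(|i-j|=1,\ i\text{ even}),\label{Y5}\\
[[x^\pm_{i-1,r},x^\pm_{i,0}],[x^\pm_{i,0},x^\pm_{i+1,s}]]=0\quad(N\geq4,\ i\text{ odd}).\label{Y6}
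\end{gather}
The element $\cc=\sum_{i=1}^Nh_{i,0}$ is central.
\end{Definition}

In the range of \cite{U2}, this is $Y_{\ve_1,\ve_2}(\widehat{\fsl}(m|n))$ with $\ve_1=\alpha/(m-n)$ and $\ve_2=-1-\ve_1$. The generators $X^\pm_{i,r}$, $H_{i,r}$ used there are $(-1)^rx^\pm_{i,r}$, $(-1)^rh_{i,r}$ $(0\leq i<N)$. By \eqref{Y1} and \eqref{Y2}, the elements $x^\pm_{i,0},x^\pm_{i,1}$ generate $Y_\alpha$.

The next proposition is a variant of the minimalistic presentations of \cite{Le,GNW,U1}. We prove it because we need all parity sequences and all $N\geq3$.

\begin{Proposition}\label{crit}
Let $B$ be a superalgebra containing elements $x^\pm_{i,0},x^\pm_{i,1}$ of parity $p_{i,i+1}$ which satisfy \eqref{Y0}, and pairwise commuting even elements $D_1,\dots,D_N$. Put $h_{i,0}=[x^+_{i,0},x^-_{i,0}]$, and assume the following.
\begin{enumerate}
\item[\textup{(a)}] The relations involving only $x^\pm_{i,0},h_{i,0}$ hold, and \eqref{Y3} holds for $r=s=0$.
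\item[\textup{(b)}] $[D_a,x^\pm_{i,0}]=\pm\big((\delta(a\equiv i)-\delta(a\equiv i+1))x^\pm_{i,1}+\gamma_{ai}x^\pm_{i,0}\big)$ for some $\gamma_{ai}\in\C$.
\item[\textup{(c)}] Every $D_a$ commutes with $h_{i,0}$ and $[x^+_{i,0},x^-_{i,1}]$.
\end{enumerate}
Then these elements define a homomorphism $Y_\alpha\to B$.
\end{Proposition}
\begin{proof}
Put $x^\pm_{i,r}=(\pm\ad D_i-\gamma_{ii})^rx^\pm_{i,0}$ for $1\leq i\leq N$, extend by \eqref{Y0}, and put $h_{i,r}=[x^+_{i,r},x^-_{i,0}]$. The last relation in \eqref{Y1} follows from (c). Since the $D_a$ commute, (b) holds with the second indices $0,1$ replaced by $r,r+1$.

Write $x_i^\pm(v^r)=x^\pm_{i,r}$. Each family of relations among the $x$'s then states that a linear map from a polynomial ring to $B$ vanishes, with one variable for each letter. Any $N-1$ of the $N$ vectors $(\delta(a\equiv i)-\delta(a\equiv i+1))_a$ are linearly independent. Applying the $\ad D_a$, we see that the kernel of such a map is stable under multiplication by the variable of any node that occurs only once. This proves \eqref{Y6}. For $i\neq j$, it also proves \eqref{Y3}, \eqref{Y4} and $[x^+_{i,r},x^-_{j,s}]=0$.

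Define $\varphi_i(v^rw^s)=[x^+_{i,r},x^-_{i,s}]$. We claim that $\varphi_i$ vanishes on $(v-w)\C[v,w]$. For $a\equiv i$, the operator $\ad D_a$ multiplies the argument by $v-w$, so (c) gives the claim in degrees at most $2$. Assume it for all $i$ in degrees at most $K$, where $K\geq2$. Then there are $o_i\in B$ with $\varphi_i((v-w)f)=f(1,1)o_i$ for all homogeneous $f$ of degree $K$.

For $i\neq j$, the bracket of \eqref{Y3} with $x^\mp_{i,0}$ gives \eqref{Y2} for $r<K$. Put $h_i(z)=1+\sum_rh_{i,r}z^{-r-1}$ and $g_{ij}(z)=(z+a_{ij}/2)/(z-a_{ij}/2)$. Modulo $z^{-K-2}$, we obtain
\begin{gather}
h_i(z)x_j^\pm(f)=x_j^\pm\big(g_{ij}(z-v)^{\pm1}f\big)h_i(z),\label{conj}\\
[h_i(z),\varphi_j(f)]=\varphi_j\Big(\frac{a_{ij}(v-w)f}{(z-v-a_{ij}/2)(z-w+a_{ij}/2)}\Big)h_i(z).\label{conj2}
\end{gather}
For $r,s\geq1$ with $r+s=K+1$, this gives $[h_{i,r},h_{j,s}]=a_{ij}r\,o_j$. By antisymmetry, $r\,o_{i+1}+s\,o_i=0$. The cases $(r,s)=(1,K)$ and $(K,1)$ force $o_i=0$, which proves the claim. Thus \eqref{Y2}, \eqref{conj} and \eqref{conj2} hold exactly for $i\neq j$.

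Let $i=j$. The relation \eqref{Y3} for even $i$, and \eqref{Y4} for odd $i$, is symmetric in its variables $v_1,v_2$. Conjugation by $h_{i+1}(z)$ multiplies its argument by $(g_{i+1,i}(z-v_1)g_{i+1,i}(z-v_2))^{\pm1}$. The coefficients of this series generate all symmetric polynomials, so the relation follows from its case $r=s=0$. The bracket of that case with $x^\mp_{i,r}$ gives \eqref{Y2} with $s=0$ if $i$ is even, and $[h_{i,r},x^\pm_{i,0}]=0$ if $i$ is odd. By the claim, $\ad D_a$ kills $h_{i,r}$, and applying it gives \eqref{Y2} for all $s$.

Now \eqref{conj2} shows that all $h_{i,r}$ commute. Finally, the variable of $j$ in \eqref{Y5} can be raised freely, and conjugation by $h_j(z)$ supplies the symmetric polynomials in the other two variables.
\end{proof}

We grade $Y_\alpha$ by $\deg x^\pm_{i,r}=\pm\delta(i\equiv0)$. For a $\Z$-graded superalgebra $B$ and $M\geq0$, let $I_M$ be the left ideal generated by the elements of degree greater than $M$. The degreewise completion is $\widehat B=\bigoplus_d\varprojlim_M(B/I_M)_d$. In a complete algebra, $I_M$ denotes the closure of this ideal.

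Let $F_\bullet$ be the filtration of $Y_\alpha$ in which $x^\pm_{i,r}$ and $h_{i,r}$ have \emph{order} $r$. Let $\fs$ be the Lie superalgebra defined by \eqref{Y0}--\eqref{Y6}, with $\ve$ and the right hand sides of \eqref{Y2} and \eqref{Y3} replaced by $0$. Then $U(\fs)$ surjects onto $\gr Y_\alpha$. For $A=\C[t^{\pm1},u]$, put
\[
\ft=(\fsl(m|n)\otimes A)\oplus\Omega^1_A/dA,\qquad[Xf,X'g]=[X,X']fg+\str(XX')\,g\,df,
\]
where the second summand is central. We give $u$ order $1$ and $t$ degree $1$. Reading matrix indices modulo $N$, we have a surjection
\begin{equation}\label{st}
\fs\to\ft,\qquad x^+_{i,r}\mapsto E_{i,i+1}u^rt^{\delta(i\equiv0)},\quad x^-_{i,r}\mapsto\sigma_iE_{i+1,i}u^rt^{-\delta(i\equiv0)}.
\end{equation}
It sends $\sum_{i=1}^Nh_{i,r}$ to $u^rdt/t$.

\begin{Theorem}\label{classical}
If $(m,n)$ is not exceptional, then \eqref{st} is an isomorphism.
\end{Theorem}
The proof is in the appendix.

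Fix a homogeneous basis $\mathcal B$ of $\fsl(m|n)$ containing $E_{1,2}$, and put $X_0=\sigma_1E_{1,1}$. For $\lambda=(X,r,q)\in(\mathcal B\cup\{X_0\})\times\Z_{\geq1}\times\Z$, we set
\[
t_\lambda=Xu^{r-1}t^q,\quad|\lambda|=r-1\quad(X\in\mathcal B),\qquad\qquad t_\lambda=u^rt^q\,dt/t,\quad|\lambda|=r\quad(X=X_0).
\]
The $t_\lambda$ and $\cc=dt/t$ form a basis of $\ft$. We order the triples $\lambda$ totally, with $q$ nondecreasing. The letter $\mu$ denotes a finite nondecreasing sequence of triples in which no odd triple is repeated. We write $t_\mu$ for the corresponding ordered product, and similarly for other families indexed by $\lambda$, and $|\mu|$ for the sum of the $|\lambda|$. We call $\mu$ \emph{$M$-admissible} if its positive $q$'s have sum at most $M$.

In the non-exceptional case, choose $y_\lambda\in F_{|\lambda|}Y_\alpha$ of degree $q$ which lifts $t_\lambda$ and is a Lie polynomial in the generators independent of $\alpha$. By Theorem~\ref{classical},
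\begin{equation}\label{span}
F_dY_\alpha=\sum_{|\mu|\leq d}\C[\cc]\,y_\mu.
\end{equation}

\section{Generators and OPEs of rectangular $W$-superalgebras}
As in the main theorem of \cite{U2}, we define $\W_l$ using the form $k\str(XX')+\str X\str X'$. Let $V$ be the universal affine vertex superalgebra of $\gl(m|n)$ with the form $\alpha\str(XX')+\str X\str X'$. We write $X^j$ for the current $X$ in the $j$-th factor of $V^{\otimes l}$, and put $A^j=(\sigma_aE^j_{a,b})_{1\leq a,b\leq N}$. Define $W^{(r)}(X)$, linear in $X$, by
\[
(A^1-\alpha\partial)\cdots(A^l-\alpha\partial)=\sum_{r=0}^l(-\alpha\partial)^{l-r}\circ U_r^{(l)},\qquad U^{(l)}_r=\big(\sigma_aW^{(r)}(E_{a,b})\big)_{a,b}.
\]
Equivalently, $U_0^{(l)}=1$, $U_r^{(l)}=0$ for $r>l$, and
\begin{equation}\label{rec}
U_r^{(l+1)}=U_r^{(l)}+U^{(l)}_{r-1}A^{l+1}+\alpha\,\partial U^{(l)}_{r-1}.
\end{equation}

\begin{Theorem}[Arakawa--Molev \cite{AM}, Ueda {\cite[Section 3]{U2}}, Nakatsuka \cite{Na}]\label{gen}
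The Miura map identifies $\W_l$ with a vertex subalgebra of $V^{\otimes l}$. It is strongly and freely generated by the elements $W^{(r)}(E_{a,b})$ $(1\leq r\leq l)$, which have conformal weight $r$.
\end{Theorem}
\begin{Remark}
The statement in \cite{U2} assumes $m\neq n$. Its proof consists of the closedness of the generators and the structure theorem of \cite{KW}, and neither step uses this assumption.
\end{Remark}

Let $\UU(\W_l)$ be the universal enveloping algebra in the sense of \cite{MNT}. If $v$ has conformal weight $\Delta$, we write $v[q]=vt^{q+\Delta-1}$, which has degree $q$. Put $W_\lambda=W^{(r)}(X)[q]$. The \emph{size} of a word in the $W_\lambda$ is the sum of its $r$'s. For $n=0$, the first part of the next lemma appears in \cite{EP,GRZ}.

\begin{Lemma}\label{poly}
\textup{(1)} The OPEs of the $W^{(r)}(X)$ are given by formulas which are valid for all $l\geq1$ and have coefficients polynomial in $l$.

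\textup{(2)} Modulo $I_M$, every word in the $W_\lambda$ is a finite linear combination of $M$-admissible $W_\mu$, with coefficients polynomial in $l$. These $W_\mu$ span $\UU(\W_l)/I_M$.
\end{Lemma}
\begin{proof}
The singular terms in the OPE of $W^{(r)}$ and $W^{(s)}$ have conformal weight less than $r+s$. Hence reordering a word changes it by words of smaller size.

(1) For a word $v$, let $v(l)\in\W_l$ be its value on the vacuum. Let $\pi_{l,h}\colon V^{\otimes l}\to V^{\otimes h}$ take the vacuum coefficient in the last $l-h$ factors. By \eqref{rec}, $\pi_{l+1,l}v(l+1)=v(l)+(Sv)(l)$, where $Sv$ is a finite combination of words of smaller size and is independent of $l$. Thus $\pi_{l,h}v(l)=((1+S)^{l-h}v)(h)$ is polynomial in $l\geq h$.

Take $h$ at least the conformal weight of $v$. In this weight, the PBW bases of the $\W_l$ $(l\geq h)$ consist of the same words. In these bases, $\pi_{l,h}$ is unitriangular with respect to size and has polynomial entries. So the coordinates of $v(l)$ are polynomial in $l\geq h$. For $h'<h$, apply $\pi_{l,h'}$ to the resulting identity. Both sides become polynomial in $l\geq h'$, so the identity also holds for $l=h'$.

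(2) A mode of a normally ordered product expands into a series of words. Inside any word, all but finitely many terms of this series end in a segment of degree greater than $M$. Induction on size and (1) therefore reduce every word to the $W_\mu$. Those which are not $M$-admissible lie in $I_M$.
\end{proof}

\section{Construction of the homomorphism}
We calculate in $\UU(V^{\otimes l})$. The map $\UU(\W_l)\to\UU(V^{\otimes l})$ is injective by Corollary~\ref{basis}, whose proof does not use this section.

For $a=a_0+qN$ and $b=b_0+q'N$ with $1\leq a_0,b_0\leq N$, put
\[
e^r_{ab}=E^r_{a_0,b_0}[q'-q]+(l-r-q)\alpha\sigma_a\delta_{ab}\qquad(1\leq r\leq l).
\]
In each tensor factor, the relations are
\begin{gather}
e_{a+N,b+N}=e_{ab}-\alpha\sigma_a\delta_{ab},\label{per}\\
[e_{ab},e_{cd}]=\delta(b\equiv c)e_{a+c-b,d}-(-1)^{p_{ab}p_{cd}}\delta(a\equiv d)e_{c,b+d-a}+\sigma_a\sigma_c\delta(a\equiv b)\delta_{a+c,b+d}\tfrac{b-a}N.\label{comm}
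\end{gather}
We set $J_{ab}=\sum_re^r_{ab}$, $K_{ab}=\sum_{r<t}\sum_{c\in\Z}\sigma_ce^r_{ac}e^t_{cb}$ and
\[
Q^i_{ab}=\sum_{c\leq i}\sigma_cJ_{ac}J_{cb}-K_{ab}=\sum_{r,t}\sum_{c\in\Z}\big(\delta(c\leq i)-\delta(r<t)\big)\sigma_ce^r_{ac}e^t_{cb}.
\]
Up to additive constants, $J_{ab}$ is $W^{(1)}(E_{a_0,b_0})[q'-q]$, and $K_{ab}$ is
\[
W^{(2)}(E_{a_0,b_0})[q'-q]+\alpha\big(\tbinom l2-(l-1)q\big)W^{(1)}(E_{a_0,b_0})[q'-q].
\]
The constants are polynomial in $l$. In particular, $J_{ab}$ and $Q^i_{ab}$ lie in $\UU(\W_l)$. So does
\[
D_a=Q^{a-1}_{aa}+\tfrac12\sigma_aJ_{aa}^2=Q^a_{aa}-\tfrac12\sigma_aJ_{aa}^2.
\]
It commutes with every $J_{bb}$, and \eqref{per} gives
\begin{equation}\label{Dper}
D_{a+N}=D_a-\alpha J_{aa}+\tfrac12l\alpha^2\sigma_a.
\end{equation}
Commuting elements of this kind are also studied in \cite{KU}.

\begin{Lemma}\label{DD}
We have $[D_a,D_b]=0$ for all $a,b\in\Z$.
\end{Lemma}
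\begin{proof}
Put $\eta_{rt}(x)=\delta(x<0)-\delta(r<t)$ and $P_a=Q^{a-1}_{aa}=\sum\eta_{rt}(c-a)\sigma_ce^r_{ac}e^t_{ca}$. By \eqref{Dper}, it suffices to prove $[P_b,P_a]=0$ for $a\not\equiv b$. Let $\omega$ be the continuous anti-automorphism with $\omega(e^r_{cd})=e^{l+1-r}_{dc}$ and $\omega(xy)=\omega(y)\omega(x)$. It fixes $P_a$, so
\[
[P_b,P_a]=S-\omega(S),\qquad S=\sum_{r,t,c}\eta_{rt}(c-b)\sigma_c[e^r_{bc},P_a]e^t_{cb}.
\]
Using \eqref{comm} and $\eta_{rs}(x)+\eta_{sr}(-x)=\delta_{rs}$ for $x\neq0$, we find
\begin{align}
[e^r_{bc},P_a]&=\delta(c\equiv a)\sum_{s,d}\eta_{rs}(d-a)\sigma_de^r_{b+a-c,d}e^s_{da}+\delta(b\equiv c)\sigma_b\tfrac{c-b}Ne^r_{a,a+c-b}\nonumber\\
&\quad+\sigma_c(-1)^{p_{bc}p_{ac}}\sum_s\sum_{x\in N\Z}\big(\eta_{sr}(c+x-a)e^s_{a,c+x}e^r_{b+x,a}-\eta_{rs}(b+x-a)e^r_{a,c+x}e^s_{b+x,a}\big).\label{eP}
\end{align}
Translating the indices of $e^t_{cb}$ by \eqref{per}, we obtain $S=S_1+S_2+S_3+S_4$, where
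\begin{align*}
S_1&=\sum\eta_{rt}(a-b')\eta_{rs}(d-a)\sigma_a\sigma_d\,e^r_{b'd}e^s_{da}e^t_{ab'},\\
S_2&=\sum(-1)^{p_{bd}p_{ad}}\eta_{rt}(d-b')\big(\eta_{sr}(d-a)e^s_{ad}e^r_{b'a}-\eta_{rs}(b'-a)e^r_{ad}e^s_{b'a}\big)e^t_{db'},\\
S_3&=\alpha\sigma_b\sum\tfrac{b'-b}N(s-r)\eta_{rs}(b'-a)e^r_{ab'}e^s_{b'a},\\
S_4&=\sum q\,\eta_{rt}(q)E^r_{a,a}[q]E^t_{b,b}[-q].
\end{align*}
The sums run over those of $r,s,t\in\{1,\dots,l\}$, $b'\equiv b$ and $d,q\in\Z$ which occur. The term $S_3$ comes from the constant in \eqref{per} when $c=b$. Each series converges: after commuting different tensor factors, all but finitely many monomials with nonzero coefficient end in a segment of degree greater than any given $M$.

For $a\neq b'$, transitivity of $<$ gives
\[
\eta_{rt}(d-b')\eta_{ts}(d-a)-\eta_{rs}(d-b')\eta_{ts}(b'-a)=\eta_{rt}(a-b')\eta_{rs}(d-a).
\]
The left hand side is the coefficient of $(-1)^{p_{bd}p_{ad}}e^r_{b'd}e^t_{ab'}e^s_{da}$ in $\omega(S_2)$. Therefore
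\begin{align*}
S_1-\omega(S_2)&=\sum\eta_{rt}(a-b')\eta_{rs}(d-a)\sigma_a\sigma_d\,e^r_{b'd}[e^s_{da},e^t_{ab'}]\\
&=\sum\eta_{rt}(a-b')\eta_{rt}(d-a)\,e^r_{b'd}\big(\sigma_a\sigma_de^t_{db'}-\delta(d\equiv b)e^t_{a,a+b'-d}\big).
\end{align*}
The first part of the last sum is fixed by $\omega$. In the second part, put $d=b'+qN$. Since $\sum_{b'}\eta_{rt}(a-b')\eta_{rt}(b'+qN-a)=-q\,\eta_{rt}(q)$, this part equals $\omega(S_4)$. As $\omega$ also fixes $S_3$, we conclude that $S-\omega(S)=(\omega(S_4)-S_4)+(S_4-\omega(S_4))=0$.
\end{proof}

Define $\rho_i$ by $\rho_0=0$ and $\rho_i-\rho_{i-1}=\sigma_i/2$. The following formulas are those of \cite{U2}, written with indices in $\Z$.

\begin{Theorem}\label{exist}
There is a degree-preserving homomorphism $\Phi_l\colon Y_\alpha\to\UU(\W_l)$ given by
\begin{equation}\label{Phi}
\begin{aligned}
x^+_{i,0}&\mapsto J_{i,i+1},&x^+_{i,1}&\mapsto Q^i_{i,i+1}-\rho_iJ_{i,i+1},\\
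x^-_{i,0}&\mapsto\sigma_iJ_{i+1,i},&x^-_{i,1}&\mapsto\sigma_i(Q^i_{i+1,i}-\rho_iJ_{i+1,i}).
\end{aligned}
\end{equation}
\end{Theorem}
\begin{proof}
We denote the images by the same letters and check the hypotheses of Proposition~\ref{crit}. The elements $x^\pm_{i,0}$ are the Chevalley generators of $\widehat{\fsl}(m|n)$ at level $l\alpha$. For $\{a,b\}=\{i,i+1\}$, \eqref{per} gives $Q^{i+N}_{a+N,b+N}=Q^i_{ab}-\alpha J_{ab}$, which proves \eqref{Y0}.

In the brackets below, the terms that change the summation index $c$ cancel in pairs $(c,c+1)$, except at $c=i$. With $\pi_j=p_{j,j+1}$, we get
\begin{align*}
[J_{j,j+1},Q^i_{ab}]&=\delta(a\equiv j+1)Q^i_{a-1,b}-(-1)^{\pi_jp_{ab}}\delta(b\equiv j)Q^i_{a,b+1}-\delta(i\equiv j)\sigma_i(-1)^{\pi_ip_{ai}}J_{a,i+1}J_{ib},\\
[J_{j+1,j},Q^i_{ab}]&=\delta(a\equiv j)Q^i_{a+1,b}-(-1)^{\pi_jp_{ab}}\delta(b\equiv j+1)Q^i_{a,b-1}+\delta(i\equiv j)\sigma_i(-1)^{\pi_ip_{ai}}J_{ai}J_{i+1,b}.
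\end{align*}
It follows that $[D_a,x^\pm_{i,0}]=0$ for $a\not\equiv i,i+1$, and that
\begin{gather}
[D_i,x^\pm_{i,0}]=\pm(x^\pm_{i,1}+\rho_{i-1}x^\pm_{i,0}),\qquad[D_{i+1},x^\pm_{i,0}]=\mp(x^\pm_{i,1}+\rho_{i+1}x^\pm_{i,0}),\nonumber\\
[x^+_{i,0},x^-_{i,1}]=\sigma_iD_i-\sigma_{i+1}D_{i+1}+\tfrac12h_{i,0}^2-\rho_ih_{i,0}.\label{h1}
\end{gather}
Together with Lemma~\ref{DD}, this proves (b) and (c). The same two formulas give
\begin{align*}
[Q^i_{i,i+1},J_{i+1,i+2}]-[J_{i,i+1},Q^{i+1}_{i+1,i+2}]&=Q^i_{i,i+2}-Q^{i+1}_{i,i+2}=-\sigma_{i+1}J_{i,i+1}J_{i+1,i+2},\\
[Q^{i+1}_{i+2,i+1},J_{i+1,i}]-[J_{i+2,i+1},Q^i_{i+1,i}]&=Q^{i+1}_{i+2,i}-Q^i_{i+2,i}=\sigma_{i+1}J_{i+2,i+1}J_{i+1,i}.
\end{align*}
Since $\rho_{i+1}-\rho_i=\sigma_{i+1}/2$, these are \eqref{Y3} for $r=s=0$ and $|i-j|=1$. They also give $[x^\pm_{i,1},x^\pm_{j,0}]=0$ if $a_{ij}=0$, and $[x^\pm_{i,1},x^\pm_{i,0}]=\pm\sigma_i(x^\pm_{i,0})^2$ if $i$ is even. This proves (a).
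\end{proof}

\section{Leading terms}
Let $Z_l$ be the commutative vertex algebra freely generated by even fields $\zeta_1,\dots,\zeta_l$ of weight $1$, and put $B_l=\UU(V^{\otimes l}\otimes Z_l)$. The \emph{order} in $B_l$ is the polynomial degree in the $\zeta_j[q]$. The vertex algebra homomorphism $X^j\mapsto X^j+\str(X)\zeta_j$ sends $A^j$ to $A^j+\zeta_j$. It induces a homomorphism $\sh\colon\UU(\W_l)\to B_l$ which factors through $\UU(V^{\otimes l})$.

Let $\ee_r$ be the $r$-th elementary symmetric polynomial in the $\zeta$'s, and let $\ee^{(j)}_r$ be the one with $\zeta_j$ omitted. By \eqref{rec}, $\sh(W_\lambda)$ has order at most $|\lambda|$, and its component of order $|\lambda|$ is
\[
\overline W_\lambda=X_{\langle r\rangle}[q]\quad(X\in\mathcal B),\qquad\overline W_\lambda=\ee_r[q]\quad(X=X_0),\qquad\text{where }X_{\langle r\rangle}=\sum_j\ee^{(j)}_{r-1}X^j.
\]
On the other side, substituting $u=\sum_q\zeta_j[q]t^{-q}$ in the $j$-th factor and summing over $j$ defines a homomorphism $\ev_l\colon U(\ft)\to B_l$. It sends a one-form to $\alpha$ times the sum of its $l$ residues. Explicitly,
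\[
\ev_l(Xu^rt^q)=\Big(\sum_j\zeta_j^rX^j\Big)[q],\qquad\ev_l(u^rt^q\,dt/t)=\alpha\Big(\sum_j\zeta_j^r\Big)[q].
\]

\begin{Lemma}\label{symb}
The map $\sh\circ\Phi_l$ sends $F_dY_\alpha$ to elements of order at most $d$. The induced map $U(\fs)\to\gr Y_\alpha\to B_l$ is the composite of \eqref{st} and $\ev_l$.
\end{Lemma}
\begin{proof}
It suffices to check the generators of order $0$ and $1$, and the former are fixed by $\sh$. Let $\{a,b\}=\{i,i+1\}$. In $\sh(Q^i_{ab})-Q^i_{ab}$, the monomial $\zeta_r[q]e^t_{a,b-qN}$ has coefficient
\[
\delta(a+qN\leq i)+\delta(b-qN\leq i)-\delta(r<t)-\delta(t<r)=\delta_{rt},
\]
and no other monomial occurs. Hence $\sh\Phi_l(x^\pm_{i,1})=\Phi_l(x^\pm_{i,1})+\ev_l(x^\pm_{i,1})$.
\end{proof}

\begin{Lemma}\label{indep}
Let $\mu$ run over the $M$-admissible sequences all of whose $r$'s are at most $l$. The $\overline W_\mu$ are linearly independent in $B_l/I_M$. If $\alpha\neq0$, so are the $\ev_l(t_\mu)$.
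\end{Lemma}
\begin{proof}
Filter $B_l/I_M$ by the number of current modes $X^j[q]$. By the PBW theorem, the associated graded space is the free supercommutative algebra on the $X^j[q]$ and $\zeta_j[q]$, modulo the monomials whose positive $q$'s have sum greater than $M$. In this space, take the component of lowest polynomial degree in the $\zeta_j[q]$ with $q\neq0$. Put $z_j=\zeta_j[0]$. These two operations turn the factor $\overline W_\lambda$ into
\[
\sum_j\ee^{(j)}_{r-1}(z)X^j[q],\qquad\sum_j\ee^{(j)}_{r-1}(z)\zeta_j[q]\quad(q\neq0),\qquad\text{or}\qquad\ee_r(z).
\]
The matrix $(\ee^{(j)}_{r-1}(z))_{1\leq r,j\leq l}$ is invertible over $\C(z_1,\dots,z_l)$, so these elements freely generate a supercommutative algebra. An $M$-admissible product of them contains only monomials which survive in the quotient. This proves the first assertion. The second follows in the same way from the Vandermonde matrix $(z_j^{r-1})$.
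\end{proof}

Lemmas~\ref{poly} and \ref{indep} have the following consequence for every $\alpha$.
\begin{Corollary}\label{basis}
The $M$-admissible $W_\mu$ with all $r\leq l$ form a basis of $\UU(\W_l)/I_M$. If $y=\sum c_\mu W_\mu\neq0$ in this basis, then $\sh(y)\in B_l/I_M$ is nonzero and has order $\max\{|\mu|:c_\mu\neq0\}$.
\end{Corollary}

\begin{Lemma}\label{newton}
Let $\alpha\neq0$. For all $\mu$ and $M$, there is $y\in F_{|\mu|}Y_\alpha$ such that, for every $l$, the element $\sh(\Phi_l(y)-W_\mu)\in B_l/I_M$ has order less than $|\mu|$.
\end{Lemma}
\begin{proof}
By Newton's identities, $\ee_r$ is a polynomial in the power sums with coefficients independent of $l$. Moreover, $\ee^{(j)}_{r-1}=\sum_{s=0}^{r-1}(-1)^s\ee_{r-1-s}\zeta_j^s$. Taking modes, we find an element of order $|\lambda|$ in the completion of $U(\ft)$ which every $\ev_l$ maps to $\overline W_\lambda$. Multiply these elements, truncate the product modulo $I_M$, and lift it by Lemma~\ref{symb}.
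\end{proof}

The last lemma of this section concerns a single $l$ and the uncompleted algebra $U(\ft)$. It is in the spirit of the simplicity of affine enveloping algebras at nonzero level \cite{BS}.

\begin{Lemma}\label{inj}
If $\alpha\neq0$, then $\ev_l$ is injective on $U(\ft)/(\cc-l\alpha)$.
\end{Lemma}
\begin{proof}
For $s\in\Z$, the vector field $\partial_s=t^s\partial/\partial u$ acts on $\ft$ as a derivation which kills $\cc$ and lowers the order by one. The map $\ev_l$ intertwines it with the continuous derivation $\sum_j\partial/\partial\zeta_j[-s]$ of $B_l$. So the kernel is stable under all $\partial_s$, and it is graded by order. Suppose that it is nonzero, and let $f\neq0$ be a homogeneous element of the kernel of least order. Then $\partial_sf=0$ for all $s$.

Symmetrization commutes with the $\partial_s$ and with multiplication by $\cc$. We may therefore regard $f$ as a supercommutative polynomial in the $t_\lambda$. Then
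\[
\partial_st_{(X,r,q)}=|(X,r,q)|\,t_{(X,r-1,q+s)}\quad(r\geq2),\qquad\partial_st_{(X,1,q)}=\delta(X=X_0)\,\delta_{q+s,0}\,l\alpha.
\]
For large $s$, the variables $t_{(X,r-1,q+s)}$ which arise from $f$ are distinct and do not occur in $f$. Hence $f$ contains no variable with $r\geq2$. For every $s$, we now have $\partial_sf=l\alpha\,\partial f/\partial t_{(X_0,1,-s)}$. So $f$ has order $0$, that is, $f\in U(\widehat{\fsl}(m|n))/(\cc-l\alpha)$. On this subalgebra $\ev_l$ is the diagonal map, which is injective by the PBW theorem. This is a contradiction.
\end{proof}

\section{The image and the kernel of $\Phi_l$}
\begin{proof}[Proof of Theorem~\ref{main} \textup{(1)}]
The existence is Theorem~\ref{exist}. Let $\alpha\neq0$. By Corollary~\ref{basis}, Lemma~\ref{newton} and induction on $|\mu|$, the map $Y_\alpha\to\UU(\W_l)/I_M$ is surjective for every $M$. Thus the image is dense.

Let $\alpha=0$. Then $X\mapsto\str(X)\phi$ maps $V$ onto the Heisenberg vertex algebra of a field $\phi$ of norm $1$. On its $l$-th tensor power, every $e^r_{ab}$ with $a\not\equiv b$ acts by zero, and so does every element in \eqref{Phi}. The closure of the image therefore acts by scalars, whereas $W^{(1)}(E_{1,1})[-1]$ does not.
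\end{proof}

In the rest of this section, $(m,n)$ is not exceptional.

\begin{Corollary}\label{PBW}
For every $\alpha\in\C$, the map $U(\ft)\to\gr Y_\alpha$ is an isomorphism.
\end{Corollary}
\begin{proof}
For $\alpha\neq0$, the maps $\ev_l$ are jointly injective by Lemma~\ref{inj}, so Lemma~\ref{symb} gives the assertion. Now define the Yangian over $\C[\alpha]$. The elements $\cc^jy_\mu$ span it, and they are linearly independent at every nonzero value of $\alpha$. Hence they form a $\C[\alpha]$-basis, and they remain a basis at $\alpha=0$. With \eqref{span}, this proves the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} \textup{(2)}]
Let $\alpha\neq0$. By \eqref{span}, a nonzero element of $Y_\alpha/(\cc-l\alpha)$ has the form $y=\sum c_\mu y_\mu$ with $c_\mu\in\C$. Let $d$ be the largest $|\mu|$ with $c_\mu\neq0$. The component of order $d$ of $\sh\Phi_l(y)$ is $\ev_l(\sum_{|\mu|=d}c_\mu t_\mu)$, which is nonzero by Lemma~\ref{inj}.

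Let $\alpha=0$. By \eqref{Dper} and \eqref{h1}, the kernel contains $\sum_{i=1}^N(h_{i,1}-\frac12h_{i,0}^2+\rho_ih_{i,0})$. Its leading term is $u\,dt/t$, so it is not a multiple of $\cc$ by Corollary~\ref{PBW}.
\end{proof}

To prove (3), we consider all $l$ together. For $n=0$, compare the next proposition with \cite[Theorem 17]{GRZ}.

\begin{Proposition}\label{univ}
Let $\alpha\neq0$. There are unique $w_\lambda\in\widehat Y_\alpha$ such that $\Phi_l(w_\lambda)=W_\lambda$ for all $l$. The $M$-admissible $w_\mu$ form a $\C[\cc]$-basis of $\widehat Y_\alpha/I_M=Y_\alpha/I_M$.
\end{Proposition}
\begin{proof}
Let $\mathcal P_M\subset\prod_l\UU(\W_l)/I_M$ be the $\C[l]$-span of the sequences $(W_\mu)_l$ with $\mu$ $M$-admissible. By Corollary~\ref{basis} for large $l$, these sequences form a $\C[l]$-basis. By the same corollary, an element of $\mathcal P_M$ involves only $\mu$ with $|\mu|<d$ if its image under $\sh$ has order less than $d$ for all $l$.

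By Lemma~\ref{poly} and \eqref{Phi}, the $\Phi_l$ define a map $Y_\alpha/I_M\to\mathcal P_M$, under which $\cc$ acts as $l\alpha$. It is surjective by Lemma~\ref{newton} and induction on $|\mu|$.

By \eqref{span}, every element of $Y_\alpha/I_M$ has the form $\sum c_\mu(\cc)y_\mu$ with $M$-admissible $\mu$. Suppose that it maps to zero and that $d$ is the largest $|\mu|$ with $c_\mu\neq0$. Then $\sum_{|\mu|=d}c_\mu(l\alpha)\ev_l(t_\mu)\in I_M$ for all $l$. This contradicts Lemma~\ref{indep} for large $l$. Thus $Y_\alpha/I_M\cong\mathcal P_M$. These isomorphisms are compatible as $M$ varies, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} \textup{(3)}]
Proposition~\ref{univ} gives the elements $w^{(r)}(X)[q]$. We prove the isomorphism for $l=L$, and keep $l$ as a variable. Let $\mathcal K$ be the closed ideal generated by $w^{(L+1)}(E_{1,2})[0]$. It is killed by $\Phi_L$.

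We say that $\overline W_\lambda$ is \emph{attained} if there is $w'_\lambda\in\mathcal K$ of degree $q$ such that $\sh\Phi_l(w'_\lambda)-\overline W_\lambda$ has order less than $|\lambda|$ for all $l$. We claim that $\overline W_\lambda$ is attained whenever $r>L$.

By definition, $(E_{1,2})_{\langle L+1\rangle}[0]$ is attained. Take brackets with $Ht^q\in F_0Y_\alpha$, where $H\in\fsl(m|n)$ is diagonal and $[H,E_{1,2}]\neq0$, and then with $\fsl(m|n)$. Since $E_{1,2}$ generates $\fsl(m|n)$ as an ideal, all $X_{\langle L+1\rangle}[q]$ are attained.

Suppose that all $X_{\langle r\rangle}[q]$ are attained. For $X,X'\in\fsl(m|n)$ and $X''=[X',X]$, we have
\begin{equation}\label{step}
\big[\ev_l(X'ut^s),X_{\langle r\rangle}[q-s]\big]=\big(\ee_rX''_{\langle1\rangle}-X''_{\langle r+1\rangle}\big)[q]+\alpha\str(X'X)(rs-q)\,\ee_r[q].
\end{equation}
Indeed, $\zeta_j\ee^{(j)}_{r-1}=\ee_r-\ee_r^{(j)}$, and the central term is $\alpha\str(X'X)$ times
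\[
\Res\sum_j\ee^{(j)}_{r-1}t^{q-s}d(\zeta_jt^s)=\Res\big(t^qd\ee_r+rs\,\ee_rt^q\,dt/t\big).
\]
By Lemma~\ref{symb}, the left hand side of \eqref{step} is the leading term of an element of $\mathcal K$. The difference of the cases $s=1$ and $s=0$ shows that $\ee_r[q]$ is attained, because $\alpha r\neq0$. Next consider $\sum_{q'}w'_{(X_0,r,q')}\cdot X''t^{q-q'}$, where in each term the factor of larger degree is placed on the right. This series converges in $\mathcal K$ and has leading term $(\ee_rX''_{\langle1\rangle})[q]$. Since $\fsl(m|n)$ is perfect, \eqref{step} now shows that all $X_{\langle r+1\rangle}[q]$ are attained. The claim follows by induction.

Put $w'_\lambda=w_\lambda$ for $r\leq L$. By the proof of Proposition~\ref{univ}, $w'_\mu-w_\mu$ is, modulo $I_M$, a $\C[\cc]$-combination of $w_\nu$ with $|\nu|<|\mu|$. So the $M$-admissible $w'_\mu$ span $\widehat Y_\alpha/I_M$ over $\C[\cc]$. Those containing some $r>L$ lie in $\mathcal K$. Hence
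\[
\widehat Y_\alpha/\big(I_M+\mathcal K+(\cc-L\alpha)\big)
\]
is spanned by the $M$-admissible $w_\mu$ with all $r\leq L$. By Corollary~\ref{basis}, $\Phi_L$ maps these to a basis of $\UU(\W_L)/I_M$. As $M$ is arbitrary, the kernel of $\Phi_L$ on $\widehat Y_\alpha$ is the closure of $\mathcal K+(\cc-L\alpha)$. Finally, $W_\mu\mapsto w_\mu$ (all $r\leq L$) extends to a continuous linear section of $\Phi_L$. Thus $\Phi_L$ is surjective and open.
\end{proof}

\begin{Remark}
For $l=1$, the theorem describes the kernel of the evaluation map. Let $w_{ab}=w^{(1)}(E_{a_0,b_0})[q'-q]$ in the notation of Section 4. By \eqref{Phi}, the truncation relation is $x^+_{1,1}+\rho_1x^+_{1,0}=\sum_{c\leq1}\sigma_cw_{1c}w_{c2}$.
\end{Remark}

\appendix
\section{The proof of Theorem~\ref{classical}}
The result is known for $n=0$ (see \cite{Gu,GRW}), and for $m,n\geq2$, $m\neq n$ with the standard parity sequence \cite{VS}. Our argument adapts the usual calculation in Steinberg Lie algebras.

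We have $[h_{i,r},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,r+s}$ and $\fs=\fs^-\oplus\fs^0\oplus\fs^+$. Here $\fs^\pm$ is generated by the $x^\pm_{i,r}$, and $\fs^0$ is spanned by the $h_{i,r}$. The map \eqref{st} is graded by the root lattice $\bigoplus_{i\in\Z/N\Z}\Z\alpha_i$, and it is injective on $\fs^0$. By symmetry, it suffices to treat $\fs^+$. We write $x_{i,r}=x^+_{i,r}$.

We use induction on the height $h$. The bracket $[x_{i,r},x_{j,s}]$ depends only on $r+s$. It vanishes unless $j\equiv i\pm1$, by \eqref{Y4} and antisymmetry. This settles $h\leq2$. Let $h\geq3$. Brackets of height less than $h$ can then be computed in $\ft$.

For $a\not\equiv b$ and $0<b-a<h$, let $y_{ab}(r)$ be the element of weight $\alpha_a+\dots+\alpha_{b-1}$ which maps to $E_{a,b}u^r$ times a power of $t$. The part of height $h$ is spanned by the $[x_{j,s},y]$, where $y$ has height $h-1$ and either equals some $y_{ab}(r)$ or has imaginary weight.

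\medskip\noindent\emph{Step 1: weights which are not roots.}
We show that $T(s,r)=[x_{j,s},y_{ab}(r)]$ vanishes if $b\not\equiv j$ and $a\not\equiv j+1$.

Suppose that there is $a<c<b$ with $c\not\equiv a,b,j,j+1$. Then $x_{j,s}$ commutes with both factors of $y_{ab}(r)=[y_{ac}(r),y_{cb}(0)]$. Taking $c=a+2$, this covers $(a,b)\equiv(j,j+1)$.

Suppose that $(a,b)\not\equiv(j,j+1)$ and $b-a>N$. Since $(m,n)\neq(2,2)$, there is a diagonal $H\in\fsl(m|n)$ with $[H,E_{j,j+1}]=0$ and $[H,E_{a,b}]=E_{a,b}$. Then $x_{j,s}$ commutes with both factors of $y_{ab}(r)=[Ht,y_{a,b-N}(r)]$.

Up to translation, the cases $(a,b)=(j-1,j+1)$, $(j,j+2)$ and $(j-1,j+2)$ remain. The element $[x_{j,s},[x_{j,s'},x_{j\pm1,r}]]$ depends only on $s$ and $s'+r$, and is symmetric in $s,s'$ up to sign. So it equals $\pm(\ad x_{j,0})^2x_{j\pm1,s+s'+r}=0$. This settles the first two cases.

In the last case, $N\geq4$ and $T(0,r)=\pm[[x_{j-1,r},x_{j,0}],[x_{j,0},x_{j+1,0}]]$. This vanishes by \eqref{Y6} for odd $j$, and by expanding $(\ad x_{j,0})^2[x_{j-1,r},x_{j+1,0}]=0$ for even $j$. Applying $\ad h_{j+1,s}$, we find that $a_{j+1,j}T(s,r)$ is a multiple of $T(0,r+s)=0$.

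\medskip\noindent\emph{Step 2: real roots.}
Let $b-a=h$ and $a\not\equiv b$. We show that the weight space of $\alpha_a+\dots+\alpha_{b-1}$ has dimension at most one in each order. It is spanned by the elements
\[
G_c(s,r)=[y_{ac}(s),y_{cb}(r)]\qquad(a<c<b,\ c\not\equiv a,b).
\]
This is clear if $b\not\equiv a+1$. If $b\equiv a+1$, the imaginary weight space of height $h-1$ is spanned by the $[x_{i,s'},y_{i+1,i+h-1}(r)]$ with $i\not\equiv a$, as one sees in $\ft$. By the Jacobi identity, the bracket of $x_{a,s}$ with such an element is, up to sign, a value of $G_{a+2}$ if $i\equiv a+1$ and of $G_{b-2}$ if $i\equiv a-1$. It is zero otherwise.

For $c<d$ with $c\not\equiv d$, the Jacobi identity and $[y_{ac},y_{db}]=0$ give $G_c(s,s'+r)=G_d(s+s',r)$. If $N\geq4$, the allowed indices $c$ meet at least two residue classes. Hence $G_c(s,r)$ depends only on $s+r$.

If $N=3$, then $mn=0$. The operators $\ad x^\pm_{i,0}$ are locally nilpotent on $\fs$ and preserve the order. The affine Weyl group therefore reduces the assertion to simple roots, where it is clear.

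\medskip\noindent\emph{Step 3: imaginary roots.}
Let $h=qN$, and fix the order $R$. For $a<c<a+h$ with $c\not\equiv a$, put $z_{ac}(s)=\sigma_a[y_{ac}(s),y_{c,a+h}(R-s)]$. The weight space is spanned by the $z_{j,j+1}(s)$. Antisymmetry and the Jacobi identity give
\[
z_{ac}(s)=-z_{c,a+h}(R-s),\qquad z_{ad}(s+s')=z_{ac}(s)+z_{cd}(s'),
\]
where $a<c<d<a+h$, the integers $a,c,d$ are pairwise incongruent, and $s+s'\leq R$. The second identity for $(a,a+1,a+2)$ shows that $z_{a,a+1}(s)=z_{a,a+1}(0)+s\kappa$, with $\kappa$ independent of $a$. We take $\kappa=0$ if $R=0$. By induction on $c-a$, we get $z_{ac}(s)=\sum_{j=a}^{c-1}z_{j,j+1}(0)+s\kappa$. The first identity then reads
\[
q\sum_{j=1}^Nz_{j,j+1}(0)+R\kappa=0.
\]
So the dimension is at most $N$ for $R>0$, and at most $N-1$ for $R=0$. These are the dimensions in $\ft$. This completes the proof of Theorem~\ref{classical}.\qed

\begin{Proposition}\label{exc}
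Let $(m,n)$ be exceptional and $\alpha\neq0$. Then Theorem~\ref{main} \textup{(2)} and \textup{(3)} hold with $Y_\alpha$ replaced by $Y'_\alpha=Y_\alpha/\bigcap_l\ker\Phi_l$.
\end{Proposition}
\begin{proof}
Let $\fs'$ be the image of $\fs$ in $\gr Y'_\alpha$. By Lemmas~\ref{symb} and \ref{inj}, the map \eqref{st} factors through $\fs'$. It suffices to prove $\fs'\cong\ft$, since then \eqref{span} holds and Section 6 applies.

By \eqref{Phi}, this is true in order $0$. The operators $\ad D_c$ preserve $Y'_\alpha\subset\prod_l\UU(\W_l)$. They induce derivations $\delta_c$ of $\fs'$ with $\delta_cx_{i,r}=(\delta(c\equiv i)-\delta(c\equiv i+1))x_{i,r+1}$. Let $a,b,c$ be pairwise incongruent. Summing \eqref{eP} over $r$, we see that $[D_c,J_{ab}]$ is a finite sum of products of elements $J_{xy}$ with $x\not\equiv y$, and the coefficients are independent of $l$. So it lies in $F_0Y'_\alpha$, and $\delta_c$ kills the class of $J_{ab}$.

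We repeat the induction above for $\fs'$. The hypothesis on $(m,n)$ was used in two places. In Step 1, let $(a,b)\not\equiv(j,j+1)$. Combinations of the $\delta_c$ raise $s$ and $r$ in $T(s,r)$ independently, and $T(0,0)=0$. Hence $T=0$. In Step 2, the element $G=G_c(0,0)$ is independent of $c$, and $G_c(s,r)=\delta_a^s(-\delta_b)^rG$. Since $\delta_cG=0$, we have $G_c(s,r+1)-G_c(s+1,r)=\delta_cG_c(s,r)=0$. Thus $G_c(s,r)=\delta_a^{r+s}G$, as required.
\end{proof}

\end{document}
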